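\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{char}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{A classification of Lyubeznik tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
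\subjclass[2020]{Primary 13D45; Secondary 14B15, 13F55, 32S60}
\keywords{Local cohomology, Lyubeznik numbers, perverse sheaves}

\begin{abstract}
We determine which arrays of integers occur as the Lyubeznik numbers $\lambda_{i,j}(A)$ of a local ring $A$ containing a field. In every dimension they are the solutions of an explicit system of linear inequalities, which does not depend on the characteristic. We solve the same problem for equidimensional rings, for cones over irreducible projective varieties, for normal domains, and for rings satisfying Serre's conditions. In characteristic zero we also find all the tables of Cohen-Macaulay singularities, and we show that each of them belongs to a Gorenstein normal domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian local ring of dimension $d$ containing a field. Write its completion as $R/I$, where $(R,\fm)$ is a power series ring in $n$ variables over the residue field. The Lyubeznik numbers of $A$, introduced in \cite{dmodules}, are
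\[
\lambda_{i,j}(A)=\dim_{R/\fm}\Ext^i_R(R/\fm,H^{n-j}_I(R)).
\]
They are finite \cite{huneke,dmodules} and independent of the presentation. They vanish unless $0\le i\le j\le d$, and $\lambda_{d,d}(A)\ne0$ \cite[\S4]{dmodules}. The triangular array $\lambda(A)=(\lambda_{i,j}(A))$ is called the \textit{Lyubeznik table} of $A$. See \cite{survey} for a survey.\\

For an isolated singularity the table has a topological description \cite{garcia,blickle}. For the cone over a nonsingular projective variety in characteristic zero, Switala \cite{switala} expressed it through the Betti numbers of the variety. It is then independent of the embedding, as it always is in positive characteristic \cite{zhang2}, although this fails for singular complex varieties \cite{rsw,wang}. For general rings, much of the work has gone into finding restrictions on the table. The entry $\lambda_{d,d}$ and the superdiagonal are tied to connectedness \cite{kawasaki,zhang,nsw}. Relations among the entries come from a Grothendieck spectral sequence \cite{walther,amy}, and Serre's conditions force certain entries to vanish \cite{yassemi}. The possible tables are known for $d\le2$ \cite{walther}, and further cases of small dimension are studied in \cite{rwz}. To our knowledge, it has not been determined in general which tables occur.\\

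Here we answer this question in all dimensions and all characteristics, both for arbitrary rings and for the main classes of singularities. The necessary conditions follow quickly from known theorems. Our contribution is to show that there are no others, by constructing a ring of each class with any table that these conditions allow.\\

We need some notation. A \textit{table of size $d$} is an array of non-negative integers $\lambda_{i,j}$ that vanish unless $0\le i\le j\le d$. The index $j$ labels the columns, and $j-i$ labels the diagonals. Let $\eps_{i,j}$ be the array with $1$ in position $(i,j)$ and $0$ elsewhere. A \textit{pair} is a table of the form
\[
b_{i,j,l}=\eps_{i,j}+\eps_{i+l-j+1,\,l},\qquad 0\le i<j<l\le d.
\]
Thus the right end of a pair lies in a later column than its left end, and one step closer to the main diagonal. A table is \textit{admissible} if it is $\eps_{d,d}$ plus a sum of pairs, with repetitions allowed. It is \textit{$s$-admissible} if, in addition,
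\[
\lambda_{i,j}=0\quad\text{whenever } j<d \text{ and } j-i<s.
\]
For $d=2$ there is only one pair, and Walther's result takes the following form:

\begin{theorem}\label{thm:walther}
\cite{walther} Let $A$ be a complete local ring of pure dimension two that contains a field and has separably closed residue field. If its punctured spectrum has $c$ connected components, then $\lambda(A)=\eps_{2,2}+(c-1)b_{0,1,2}$.
\end{theorem}

In the next statement, $k$ is an algebraically closed field, and a \textit{ring} means the local ring of a scheme of finite type over $k$ at a closed point.

\begin{maintheorem}\label{thm:main}
Let $\lambda$ be a table of size $d$. Among rings of dimension $d$, the following hold:
\begin{enumerate}
\item\label{claim:1} $\lambda$ is the table of a ring if and only if it is admissible;
\item\label{claim:2} $\lambda$ is the table of an equidimensional ring if and only if it is $1$-admissible;
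\item\label{claim:3} if $\ch(k)>0$ and $s\ge2$, then $\lambda$ is the table of a ring satisfying Serre's condition $(S_s)$ if and only if it is $s$-admissible;
\item\label{claim:4} $\lambda$ is the table of an analytically irreducible domain if and only if it is $1$-admissible and $\lambda_{d,d}=1$;
\item\label{claim:5} $\lambda$ is the table of a normal domain, or equivalently of an $(S_2)$ ring, if and only if it is $2$-admissible;
\item\label{claim:6} if $\ch(k)=0$, then $\lambda$ is the table of a Gorenstein normal domain, or equivalently of a Cohen-Macaulay ring, or equivalently of an $(S_3)$ ring, if and only if it is $3$-admissible.
\end{enumerate}
In Claims \eqref{claim:1}--\eqref{claim:3} the ring can be taken to be a localized Stanley-Reisner ring. In Claim \eqref{claim:4}, for $d\ge1$, it can be taken to be the local ring at the vertex of the cone over an irreducible projective variety.
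\end{maintheorem}

For example, in characteristic zero there is a six-dimensional Gorenstein normal domain whose only nonzero Lyubeznik numbers are $\lambda_{0,4}=\lambda_{2,5}=\lambda_{6,6}=1$. In positive characteristic, by contrast, every Cohen-Macaulay ring has table $\eps_{d,d}$.\\

We will see that admissibility is necessary for every local ring containing a field, and that it can be expressed by inequalities. This gives a numerical characterization:

\begin{corollary}\label{cor:ineq}
Let $\lambda$ be a table of size $d$ with $\lambda_{d,d}\ge1$. Put $\mu=\lambda-\eps_{d,d}$ and $N_u(t)=\sum_{j\le t}\mu_{j-u,j}$. Then $\lambda$ is the table of a $d$-dimensional Noetherian local ring containing a field if and only if
\begin{equation}\label{eq:ineq}
N_u(t)\le N_{u+1}(t-1)+\sum_{v=0}^{u-1}(-1)^{u-1-v}N_v(d)
\end{equation}
for $0\le u\le d+2$ and $-1\le t\le d$. In that case there is a simplicial complex whose Stanley-Reisner ring has table $\lambda$ over every field.
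\end{corollary}

Our examples generally have non-isolated singularities, and we do not classify the tables of isolated singularities. Cones over nonsingular complex varieties do obey further restrictions. For instance, when $d\ge3$ their $\lambda_{0,2}$ is a first Betti number, and so is even.\\

Section \ref{sec:nec} proves that the conditions are necessary, and the remaining sections construct the rings. The common idea is to embed a given singularity $X$ in a better one whose local cohomology, outside the last column, is that of $X$ moved $s$ columns to the right. For Claims \eqref{claim:1}--\eqref{claim:3} we do this with coordinate subspaces, using the whiskering construction of \cite{villarreal,bvt}. For Claim \eqref{claim:4} we fold a complete intersection along a subvariety; compare Wang's passage from reducible to irreducible varieties in \cite{wang}. For Claims \eqref{claim:5} and \eqref{claim:6} we contract a bundle of cones over a degenerating family of curves, and then take a complete intersection through $X$. The use of dual complexes to produce normal singularities with prescribed topology is familiar from Kapovich and Koll\'ar \cite{kk}. Switala's formula supplies the local model for Claim \eqref{claim:6}.

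\section{Necessity of the conditions}\label{sec:nec}

In this section $(R,\fm)$ is a regular local ring of dimension $n$ containing a field, $A=R/I$ has dimension $d$, and $E$ is the injective hull of $R/\fm$. By \cite{huneke} and \cite[Lemma 1.4, Theorem 3.4]{dmodules},
\begin{equation}\label{eq:E}
H^i_\fm(H^{n-j}_I(R))\simeq E^{\lambda_{i,j}(A)}.
\end{equation}
Grothendieck's vanishing theorem gives $\dim\Supp H^{n-j}_I(R)\le j$. To improve this bound we use the following known results:

\begin{theorem}\label{thm:vanishing}
Let $Q$ be a regular local ring containing a field, and let $J$ be a proper ideal with $\depth Q/J\ge c$. Then $H^q_J(Q)=0$ for all $q>\dim Q-c$ in each of these cases:
\begin{itemize}
\item[(a)] $c\le2$ \cite{hartshorne,ogus,ps};
\item[(b)] $Q$ has positive characteristic \cite{ps};
\item[(c)] $c=3$ and $Q$ is essentially of finite type over a field \cite{varbaro,dt}.
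\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:support}
Suppose that $A$ is equidimensional and satisfies $(S_s)$, and that Theorem \ref{thm:vanishing} applies to the localizations of $R$ for all $c\le s$. Then $\dim\Supp H^{n-j}_I(R)\le j-s$ for $j<d$. Consequently $\lambda_{i,j}(A)=0$ if $j<d$ and $j-i<s$.
\end{lemma}

\begin{proof}
Let $\fp$ belong to the support, and put $u=\dim R/\fp$. Then $\depth A_\fp\ge\min(s,d-u)$, so $n-j\le n-u-\min(s,d-u)$. This says that $j\ge\min(u+s,d)$, whence $u\le j-s$. The last assertion follows from \eqref{eq:E}.
\end{proof}

Since $H^q_I(R)$ depends only on the radical of $I$, the case $s=1$ holds for every equidimensional $A$.

\begin{proposition}\label{prop:admissible}
The table of a Noetherian local ring containing a field is admissible.
\end{proposition}

\begin{proof}
We may assume that $R$ is a power series ring. As in \cite{walther,amy}, consider the spectral sequence
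\[
E_2^{i,n-j}=H^i_\fm(H^{n-j}_I(R))\Longrightarrow H^{i+n-j}_\fm(R).
\]
It is a spectral sequence of $D$-modules in characteristic zero and of $F$-modules in positive characteristic. Such modules are injective when they are supported at $\fm$ \cite{dmodules,fmodules}. Hence all terms, kernels and images are finite sums of copies of $E$, and the number of copies is additive in exact sequences. The differential on page $r\ge2$ goes from position $(i,j)$ to position $(i+r,j+r-1)$, and these are the two ends of $b_{i,j,j+r-1}$. So $\lambda(A)$ is the table of $E_\infty$ plus a sum of pairs.

The abutment is a single copy of $E$. It remains to place this copy in position $(d,d)$, that is, to show that the edge map
\[
H^d_\fm(H^{n-d}_I(R))\longrightarrow H^n_\fm(R)
\]
is onto. If $I$ is prime, this holds because $\lambda_{j,j}=0$ for $j<d$ by Lemma \ref{lem:support}. In general, choose a prime $\fp\supset I$ with $\dim R/\fp=d$. The edge map for $\fp$ factors through the one for $I$, so the latter is onto as well.
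\end{proof}

A catenary local $(S_2)$ ring is equidimensional. Also, $\lambda_{d,d}=1$ for a complete domain with separably closed residue field, by the main theorem of \cite{zhang}. Together with Lemma \ref{lem:support} and Proposition \ref{prop:admissible}, these facts prove necessity in all six claims.

\begin{lemma}\label{lem:ineq}
A table with $\lambda_{d,d}\ge1$ is admissible if and only if it satisfies \eqref{eq:ineq}.
\end{lemma}

\begin{proof}
Let $\ell_u$ be the alternating sum in \eqref{eq:ineq}, so that $\ell_0=0$ and $\ell_u+\ell_{u+1}=N_u(d)$. Regard $\mu$ as a collection of tokens, with $\mu_{i,j}$ of them in position $(i,j)$.

Suppose the tokens are matched in pairs. Diagonal $0$ has no left ends, and the right ends on diagonal $u$ correspond to the left ends on diagonal $u+1$. By induction, diagonal $u$ has exactly $\ell_u$ left ends. Its right ends in columns $\le t$ have distinct partners in columns $\le t-1$. This gives \eqref{eq:ineq}.

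Conversely, assume \eqref{eq:ineq}. Taking $t=-1$ shows that $\ell_u\ge0$, and hence $\ell_{d+1}=\ell_{d+2}=0$. Order the tokens on diagonal $u$ by column. Call the first $\ell_u$ of them left ends and the other $\ell_{u+1}$ right ends. If the $q$th right end lies in column $t$, then $N_u(t)\ge\ell_u+q$, so $N_{u+1}(t-1)\ge q$. Thus the $q$th left end on diagonal $u+1$ lies in an earlier column, and we match these two tokens.
\end{proof}

\section{Proofs of Claims \eqref{claim:1}, \eqref{claim:2} and \eqref{claim:3}}

Lyubeznik numbers do not change under extension of the base field \cite[\S8]{zhang2}. The properties of the rings we construct also persist when one algebraically closed field is replaced by a larger one. In characteristic zero we may therefore take $k=\overline{\mathbb Q}$. We then put $\Lambda=\mathbb Q$ and use constructible sheaves on spaces of complex points. In characteristic $p>0$ we put $\Lambda=\mathbb F_p$ and use constructible \'etale sheaves.

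We write $\Lambda_X$ for the constant sheaf on $X$, extended by zero to any ambient variety. The symbols $\pD^{\le q}$, $\pD^{\ge q}$, $\pH^q$ and $\tau_{<q}$ refer to the middle perverse t-structure \cite{bbd,gabber}. We collect what we need about it. Part (a) is a consequence of the Riemann-Hilbert correspondence: see \cite[Proposition 1]{rsw} for its Verdier dual in characteristic zero, \cite[\S11]{ek} for the correspondence in characteristic $p$, and \cite{bblsz} for an account of both cases.

\begin{theorem}\label{thm:rh}
In either characteristic, the following hold.
\begin{itemize}
\item[(a)] Let $X\subset\bA^n$ be closed, with ideal $I$. Then $\pH^j(\Lambda_X)$ has the same support as $H^{n-j}_I(\cO_{\bA^n})$, and for a closed point $o\in X$,
\[
\lambda_{i,j}(\cO_{X,o})=\dim_\Lambda H^{-i}(\pH^j(\Lambda_X))_o.
\]
\item[(b)] A sheaf with support of dimension $q$ lies in $\pD^{\ge0}\cap\pD^{\le q}$. A local system on a smooth variety of dimension $q$ lies in $\pD^{\ge q}$.
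\item[(c)] Restriction to an open set and direct image by a finite morphism are t-exact.
\item[(d)] If $K\in\pD^{\ge q}$ and $h$ is a regular function, then $K|_{V(h)}\in\pD^{\ge q-1}$.
\end{itemize}
\end{theorem}

Part (d) corresponds to the fact that local cohomology supported at a principal ideal lives in degrees $0$ and $1$. It shows that $\Lambda_C\in\pD^{\ge q}$ for a complete intersection $C$ of dimension $q$. It also gives:
\begin{equation}\label{eq:shriek}
\text{if $U=X\setminus V(h)$ is smooth of pure dimension $q$, then $\Lambda_U\in\pD^{\ge q}$ on $X$.}
\end{equation}
Indeed, put $K=\tau_{\ge q}\Lambda_X$ and use the triangle $K|_{V(h)}[-1]\to\Lambda_U\to K$.\\

Fix a closed point $o$. For a constructible complex $K$, define an array $T_d(K)$, zero in the columns beyond $d$, by
\[
T_d(K)_{i,j}=\dim H^{-i}(\pH^jK)_o\quad(j<d),\qquad
T_d(K)_{i,d}=\dim H^{d-i+1}(\tau_{<d}K)_o.
\]
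It is additive in $K$ and depends only on $\tau_{<d}K$. The array $T_d(K[-s])$ is $T_{d-s}(K)$ moved $s$ columns to the right. Call a morphism a \textit{$d$-equivalence} if its cone lies in $\pD^{\ge d}$. Such a morphism induces an isomorphism on $\tau_{<d}$, and so preserves $T_d$. It remains a $d$-equivalence after a shift by $[-1]$.

\begin{lemma}\label{lem:T}
If $Y$ has dimension $d$ at $o$, then $\lambda(\cO_{Y,o})=\eps_{d,d}+T_d(\Lambda_Y)$.
\end{lemma}

\begin{proof}
Only the last column needs proof. Near $o$ there is a triangle $\tau_{<d}\Lambda_Y\to\Lambda_Y\to P$ with $P=\pH^d(\Lambda_Y)[-d]$. Its second arrow is an isomorphism at the general points of a $d$-dimensional component through $o$. So the section $1$ has nonzero germ in $H^0(P)_o$. The long exact sequence of stalks now shows that $\dim H^q(P)_o-\dim H^{q+1}(\tau_{<d}\Lambda_Y)_o$ is $1$ for $q=0$ and $0$ otherwise. Take $q=d-i$.
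\end{proof}

By an \textit{arrangement} we mean a nonempty union of coordinate subspaces of an affine space, with $o$ the origin. Its coordinate ring is a Stanley-Reisner ring. If $L$ is a linear space of dimension $i$, the definition of $T_d$ gives
\begin{equation}\label{eq:linear}
T_d(\Lambda_L[-s])=b_{i,i+s,d}\qquad(s\ge1,\ i+s<d).
\end{equation}

Two arrangements $Y_1,Y_2$ of dimension $d$ can be \textit{glued}: identify a $d$-dimensional component $F$ of $Y_1$ with one of $Y_2$, and keep all other coordinates distinct. Then $Y_1\cap Y_2=F$, and $\Lambda_{Y_1\cup Y_2}\to\Lambda_{Y_1}\oplus\Lambda_{Y_2}$ has cone $\Lambda_F$. Therefore
\begin{equation}\label{eq:glue}
T_d(\Lambda_{Y_1\cup Y_2})=T_d(\Lambda_{Y_1})+T_d(\Lambda_{Y_2}).
\end{equation}

\begin{proposition}\label{prop:SR}
Let $X_1,\dots,X_g$ be arrangements, and let $s,d\ge1$. There is an arrangement $Y$ of pure dimension $d$, satisfying $(S_s)$, with $T_d(\Lambda_Y)=\sum_aT_d(\Lambda_{X_a}[-s])$.
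\end{proposition}

\begin{proof}
Say that a module $M$ over a polynomial ring has property $(*_c)$ if
\[
\depth M_\fp\ge\min(c,\,d-\dim V(\fp))
\]
for every prime $\fp$ in its support. For the coordinate ring of an arrangement of pure dimension $d$, this is $(S_c)$.

We first treat a single arrangement $X\subset\bA^n$, where we may assume $n\ge d$. In $\bA^n\times\bA^n$, with coordinates $(x,x')$, put
\[
C_1=\bA^n\times0,\qquad C_2=\{(x,x'):x\in X,\ x_vx'_v=0\text{ for all }v\},\qquad X^{(1)}=C_1\cup C_2.
\]
Then $C_1\cap C_2=X$. Decompose $C_2$ according to the set $\sigma$ of indices with $x_v\ne0$. Each piece is the complement of the hypersurface $\prod_{v\in\sigma}x_v=0$ in an $n$-dimensional coordinate subspace $G_\sigma$. By \eqref{eq:shriek}, $\Lambda_{C_2}\in\pD^{\ge n}$. In the same way, $k[C_2]$ has a filtration with quotients isomorphic to the $k[G_\sigma]$, so it has $(*_c)$ for every $c$. Now use the exact sequences
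\begin{gather*}
0\to\Lambda_{X^{(1)}}\to\Lambda_{C_1}\oplus\Lambda_{C_2}\to\Lambda_X\to0,\\
0\to k[X^{(1)}]\to k[C_1]\oplus k[C_2]\to k[X]\to0.
\end{gather*}
The first gives a $d$-equivalence $\Lambda_X[-1]\to\Lambda_{X^{(1)}}$. By the second and the depth lemma, $(*_c)$ for $k[X]$ implies $(*_{c+1})$ for $k[X^{(1)}]$.

After $s$ repetitions we have an arrangement $X^{(s)}$ with property $(*_s)$, all of whose components have dimension at least $d$, and a $d$-equivalence $\Lambda_X[-s]\to\Lambda_{X^{(s)}}$. Let $Y$ be the union of the $d$-dimensional coordinate subspaces of $X^{(s)}$. Its complement in $X^{(s)}$ is a union of torus orbits of dimension greater than $d$. By \eqref{eq:shriek}, the kernel of $\Lambda_{X^{(s)}}\to\Lambda_Y$ lies in $\pD^{\ge d+1}$, so this map is a $d$-equivalence. Likewise the kernel of $k[X^{(s)}]\to k[Y]$ is filtered by coordinate rings of subspaces of dimension greater than $d$. The depth lemma gives $(*_s)$ for $k[Y]$.

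For several $X_a$, glue the resulting arrangements and apply \eqref{eq:glue}. Gluing preserves $(*_s)$, because $k[Y_1\cup Y_2]$ is the kernel of a surjection $k[Y_1]\oplus k[Y_2]\to k[F]$.
\end{proof}

We can now prove Claim \eqref{claim:1}. The table $\eps_{d,d}$ belongs to $\bA^d$. By Lemma \ref{lem:T} and \eqref{eq:glue}, it suffices to realize $\eps_{d,d}+b_{i,j,l}$ by an arrangement of dimension $d$. Proposition \ref{prop:SR} and \eqref{eq:linear}, with $s=j-i$, give an arrangement $X$ of dimension $l$ with table $\eps_{l,l}+b_{i,j,l}$. If $l=d$ we are done.

Suppose $l<d$. Choose an $l$-dimensional component $F$ of $X$ and, using new coordinates, a $d$-dimensional coordinate subspace $G$ with $G\cap X=F$. Put $Y=X\cup G$ and $J=\Lambda_{X\setminus F}$. The map $J\to\Lambda_Y$ has cone $\Lambda_G$, so $T_d(\Lambda_Y)=T_d(J)$. Since $J\in\pD^{\le l}$ and $J_o=0$, all columns of $T_d(J)$ beyond column $l$ vanish. We have $\pH^q(J)=\pH^q(\Lambda_X)$ for $q<l$, and an exact sequence
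\[
0\to\pH^l(J)\to\pH^l(\Lambda_X)\to\Lambda_F[l]\to0.
\]
The last arrow is onto on stalk cohomology at $o$, as one sees from the section $1$. Hence $T_d(J)$ is the table of $X$ with $\eps_{l,l}$ removed, namely $b_{i,j,l}$. This proves Claim \eqref{claim:1}. The construction does not depend on $k$, so Corollary \ref{cor:ineq} follows from Proposition \ref{prop:admissible} and Lemma \ref{lem:ineq}.\qed\\

If $d\le s$, the only $s$-admissible table is $\eps_{d,d}$, and it belongs to a regular ring. We therefore assume $d>s$ from now on.

\begin{lemma}\label{lem:decompose}
Let $\lambda$ be $s$-admissible of size $d>s\ge1$. There are arrangements $X_1,\dots,X_g$ of dimension at most $d-s$ such that
\[
\lambda=\eps_{d,d}+\sum_aT_d(\Lambda_{X_a}[-s]).
\]
One can take $g\ge2$. If $s=1$ and $\lambda_{d,d}=1$, one can also take $g=1$ and $\dim X_1=d-1$.
\end{lemma}

\begin{proof}
Write $\lambda-\eps_{d,d}$ as a sum of pairs $b_{i,j,l}$. By $s$-admissibility, each of them has either $j-i>s$, or $j-i=s$ and $l=d$. Pairs of the second kind come from linear spaces, by \eqref{eq:linear}. A pair of the first kind is obtained by moving $b_{i,j-s,l-s}$, a pair of size $d-s$, to the right by $s$ columns. By Claim \eqref{claim:1} and Lemma \ref{lem:T}, the sum of all pairs of the first kind is $T_d(\Lambda_{X_1}[-s])$ for an arrangement $X_1$ of dimension $d-s$.

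A linear space of dimension $d-s$ contributes zero, so we may add one to the list. Finally, if $s=1$, each pair of the second kind contributes to $\lambda_{d,d}$, so none occurs when $\lambda_{d,d}=1$.
\end{proof}

Claims \eqref{claim:2} and \eqref{claim:3} now follow from Lemma \ref{lem:decompose}, Proposition \ref{prop:SR} and Lemma \ref{lem:T}.\qed

\section{Proof of Claim \eqref{claim:4}}

By Lemma \ref{lem:decompose} we may write $\lambda=\eps_{d,d}+T_d(\Lambda_X[-1])$, where $X$ is an arrangement of dimension $d-1\ge1$. Split the coordinates of its ambient space as $(w,x)$, so that $F=\{x=0\}$ is a component of $X$ of dimension $d-1$. Let $\bA^n$ have coordinates $(w,x,x',u)$, where $x'$ is a second copy of $x$ and $u\in\bA^{2d}$. Put
\[
\widetilde X=\{(w,x,0,0):(w,x)\in X\}\cup\{(w,0,x,0):(w,x)\in X\},
\]
and define a linear surjection
\[
\rho:\bA^n\to\bA^m,\qquad \rho(w,x,x',u)=(w,x+x',u).
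\]
Here $m>2d$. The map $\rho$ sends $\widetilde X$ onto $X$. It is one-to-one over $F$ and two-to-one over $X\setminus F$.

Choose a degree so large that the forms of that degree vanishing on $\widetilde X$ define an immersion of $\bP^{n-1}\setminus\bP(\widetilde X)$. Let $C\subset\bA^n$ be cut out by $n-d$ general such forms. By Bertini's theorem, $C\setminus\widetilde X$ is irreducible of dimension $d$. Every component of $C$ has dimension at least $d>\dim\widetilde X$. Hence $C$ is an irreducible complete intersection.

Containing a point outside $\widetilde X$ imposes $n-d$ independent conditions on the forms. Containing two linearly independent such points imposes $2(n-d)$ conditions. So a general $C$ contains none of the following:
\begin{itemize}
\item a nonzero point of $\ker\rho$, since these lie outside $\widetilde X$ and form a set of dimension $n-m<n-d$;
\item a point of $\rho^{-1}(X)\setminus\widetilde X$, since this set has dimension at most $n-m+d-1<n-d$;
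\item two distinct points outside $\widetilde X\cup\ker\rho$ with the same image, since such points are linearly independent and the pairs form a set of dimension at most $2n-m<2(n-d)$.
\end{itemize}
Thus $\rho|_C$ is finite, the preimage of $X$ in $C$ is $\widetilde X$, and $\rho$ is injective on $C\setminus\widetilde X$. The image $Y=\rho(C)$, with its reduced structure, is the cone over an irreducible projective variety of dimension $d-1$. Its local ring at the vertex is analytically irreducible, because the associated graded ring is a domain.

Taking the difference of the values on the two sheets of $\widetilde X$ gives an exact sequence
\[
0\to\Lambda_Y\to\rho_*\Lambda_C\to\Lambda_{X\setminus F}\to0.
\]
As $\rho_*\Lambda_C\in\pD^{\ge d}$, the map $\Lambda_{X\setminus F}[-1]\to\Lambda_Y$ is a $d$-equivalence. So is $\Lambda_{X\setminus F}[-1]\to\Lambda_X[-1]$, whose cone is $\Lambda_F[-1]$. Therefore $T_d(\Lambda_Y)=T_d(\Lambda_X[-1])$, and Lemma \ref{lem:T} gives Claim \eqref{claim:4}.\qed

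\section{Proofs of Claims \eqref{claim:5} and \eqref{claim:6}}

Throughout this section, either $s=2$, or $s=3$ and $\ch(k)=0$. We first build a variety of large dimension whose local cohomology comes from constant sheaves, placed in degree $s$, on subvarieties of large codimension. For $s=2$ these sheaves arise from loops in the dual graph of a curve. For $s=3$ they arise from cones over products with $\bP^1$, to which we apply Switala's formula:

\begin{theorem}\label{thm:switala}
\cite[Main Theorem 1.2, Lemma 2.1]{switala} Let $V$ be a connected nonsingular projective variety of dimension $r\ge1$ in characteristic zero, with Betti numbers $\beta_q$, where $\beta_{-1}=0$. Let $A=R/I$ be the local ring at the vertex of its cone, with $\dim R=n$. For $j\le r$, the module $H^{n-j}_I(R)$ is supported at $\fm$. Moreover $\lambda_{0,0}(A)=\lambda_{0,1}(A)=0$, and $\lambda_{0,j}(A)=\beta_{j-1}-\beta_{j-3}$ for $2\le j\le r$.
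\end{theorem}

\begin{proposition}\label{prop:model}
Let $g\ge2$ and $N\ge3$. There are an affine variety $\cY$, say of dimension $m$, a regular function $t$ on $\cY$ with zero set $\cY_0$, and closed subsets $Z_1,\dots,Z_g\subset\cY_0$ with a common point $o$, such that:
\begin{itemize}
\item[(a)] $\Sing\cY$ has codimension at least $3$ in $\cY$, while the $Z_a$ and $(\Sing\cY)\setminus\cY_0$ have codimension at least $N$;
\item[(b)] each $Z_a$ contains a closed copy of $\bA^N$, with origin $o$, that meets the other $Z_b$ only at $o$;
\item[(c)] there is a morphism $\bigoplus_a\Lambda_{Z_a}[-s]\to\Lambda_{\cY_0}$ whose cone is an iterated extension of objects of $\pD^{\ge m-1}$ and of sheaves placed in degrees at least $N$;
\item[(d)] if $s=3$, then $\cY$ is Gorenstein.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1: a graph and a family of curves.} We choose a connected graph $\Gamma$, a partition of its vertices into $g$ blocks, and an affine cone $W_v\subset\bA^{n_v}$ for each vertex $v$.
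\begin{itemize}
\item If $s=2$, each block is a cycle of length $N$, and one further edge joins block $a$ to block $a+1$ for each $a<g$. Every $W_v$ is $\bA^1$.
\item If $s=3$, the graph is a path with $g$ vertices, each forming its own block. The cone $W_v\subset\bA^{2N}$ is the hypersurface $\sum_{q=1}^N(x_q^{\delta_v}-x_{N+q}^{\delta_v})=0$, where $\delta_v=2N-2+\val(v)$ and $\val(v)$ is the valence of $v$.
\end{itemize}
Put $W=\prod_vW_v$, and let $W^{(a)}$ be the product of the factors in block $a$. In both cases $W^{(a)}$ contains a linear space $\bA^N$.

Let $C=\bigcup C_v$ be a nodal curve with dual graph $\Gamma$ and with all $C_v\simeq\bP^1$. It is the fiber over a point $0$ of a projective morphism $S\to B$, where $S$ is a smooth surface and $B$ is a smooth affine curve \cite{winters}. After replacing $B$ by an \'etale neighborhood of $0$, we may assume that the other fibers are smooth and connected, that $0$ is the zero scheme of a function $t$, and that for each $v$ there is a section $\sigma_v$ through a smooth point of $C$ lying on $C_v$.

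Put $L_v=\cO_S(\sigma_v)$. All large powers of $L_v$ are globally generated. Indeed, since $\sigma_v$ is affine, the maps $H^1(S,L_v^{q-1})\to H^1(S,L_v^q)$ are surjections of finitely generated $\cO(B)$-modules, and so are bijective for large $q$. Then $H^0(S,L_v^q)\to H^0(\sigma_v,L_v^q|_{\sigma_v})$ is onto, which excludes base points on $\sigma_v$. There are none elsewhere.

\textit{Step 2: the variety $\cY$.} Let $M\to S$ be the bundle with fiber $W$ inside the total space of $\bigoplus_v(L_v^{-1})^{\oplus n_v}$. It is a normal Gorenstein variety of dimension $m=\dim W+2$. The inclusions $L_v^{-1}\subset\cO_S$ define a morphism $y:M\to W$, with components $y_v$ and block components $y^{(a)}$.

A coordinate $x$ on $W_v$ is a section of the pullback of $L_v^{-1}$ to $M$. So $fx^q$ is a function on $M$ for each $f\in H^0(S,L_v^q)$. By Step 1, finitely many such functions define a finite morphism $M\to S\times\bA^c$, and hence a proper morphism $M\to B\times\bA^c$. Its Stein factorization is a proper surjection
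\[
\pi:M\to\cY=\Spec H^0(M,\cO_M)
\]
with connected fibers onto a normal affine variety. Both $t$ and $y$ descend to $\cY$. Let $o$ be the image of the zero section over $C$.

The curves contracted by $\pi$ are exactly the complete curves in $M$, and these are easy to list. On a smooth fiber of $S\to B$ every $L_v^{-1}$ has negative degree, so the only complete curve above it is the zero section. On $C_v$ the bundle $L_v^{-1}$ has degree $-1$ and the others are trivialized by $y$. So the irreducible complete curves above $C_v$ are the sections $C_v\times\{w\}$ on which the $v$th fiber coordinate is zero and $y$ has a constant value $w\in W$, necessarily with $w_v=0$.

It follows that $\pi$ is birational, and is an isomorphism away from the images of these curves. If $s=2$, then $M$ is smooth, the curves above $C$ have image of dimension $m-3$, and the remaining ones have image of dimension one. If $s=3$, all complete curves and all singular points of $M$ lie in the locus where the $v$th fiber coordinate is zero for some $v$. This locus has codimension $2N-1$. In both cases the assertions about $\Sing\cY$ in (a) follow.

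For an edge $e$ of $\Gamma$, let $F_e$ be the fiber of $M$ over the corresponding node of $C$. Since $y:F_e\to W$ is an isomorphism, $\pi$ embeds $F_e$ as a closed subset of $\cY_0$. Choose an edge $e$ touching block $a$, and put
\[
Z_a=\pi(F_e\cap\{y^{(a)}=0\}).
\]
This does not depend on $e$: if $w^{(a)}=0$, the curves $C_v\times\{w\}$ with $v$ in block $a$ have connected union. The map $y$ identifies $Z_a$ with $\prod_{b\ne a}W^{(b)}$. Its codimension is therefore $\dim W^{(a)}+2$, which completes (a). For (b), embed $\bA^N$ diagonally in $\prod_{b\ne a}W^{(b)}$, and note that $y^{(b)}$ vanishes on $Z_b$.

\textit{Step 3: the special fiber.} Let $M_v$ be the part of $M$ above $C_v$, and put $P_v=\Spec H^0(M_v,\cO_{M_v})$. Then
\[
P_v=W_v'\times\prod_{v'\ne v}W_{v'},
\]
where $W'_v$ is the cone over the Segre embedding of $\bP^1\times\bP(W_v)$. The map $M_v\to P_v$ is proper and surjective, and its fibers are single points and the curves $C_v\times\{w\}$. The induced map $\nu_v:P_v\to\cY_0$ is affine and proper, hence finite. If $e$ is an edge at $v$, then $F_e$ embeds in $P_v$. Note that $\dim P_v=m-1$ and $\dim F_e=m-2$.

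Orient the edges of $\Gamma$. Differences of restriction maps define a complex
\[
K=\Bigl[\ \bigoplus_v\nu_{v*}\Lambda_{P_v}\longrightarrow\bigoplus_e\Lambda_{F_e}\ \Bigr]
\]
in degrees $0$ and $1$. Its stalk at $z\in\cY_0$ is the cochain complex of a graph $\Gamma_z$. The vertices of $\Gamma_z$ are the points of $\coprod P_v$ over $z$, and its edges are the points of $\coprod F_e$ over $z$. The fiber $\pi^{-1}(z)$ is the union of the fibers of the maps $M_v\to P_v$ over these vertices, and two such fibers meet exactly when their vertices are joined by an edge. Since $\pi^{-1}(z)$ is connected, so is $\Gamma_z$. Hence $H^0(K)=\Lambda_{\cY_0}$.

A vertex of $\Gamma_z$ whose fiber is a point lies on at most one edge. The other vertices correspond to the curves $C_v\times\{y(z)\}$ contained in $\pi^{-1}(z)$, and they span an induced subgraph of $\Gamma$. Every cycle of $\Gamma_z$ lies in this subgraph.

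Suppose $s=2$. The only cycles of $\Gamma$ are the blocks, and block $a$ lies in $\Gamma_z$ exactly when $z\in Z_a$. The oriented sums over the edges of each block therefore give an isomorphism $H^1(K)\simeq\bigoplus_a\Lambda_{Z_a}$. We obtain a triangle
\[
\bigoplus_a\Lambda_{Z_a}[-2]\longrightarrow\Lambda_{\cY_0}\longrightarrow K.
\]
Here $P_v$ and $F_e$ are affine spaces, so $K\in\pD^{\ge m-1}$. This proves (c) for $s=2$.

Suppose $s=3$. Now $\Gamma$ is a tree, so we have an exact sequence
\begin{equation}\label{eq:tree}
0\to\Lambda_{\cY_0}\to\bigoplus_v\nu_{v*}\Lambda_{P_v}\to\bigoplus_e\Lambda_{F_e}\to0.
\end{equation}
The nonsingular variety $\bP^1\times\bP(W_v)$ has dimension $r=2N-1$. By the Lefschetz hyperplane theorem, its Betti numbers in degrees below $r-1$ are $1,0,2,0,2,\dots$. By Theorems \ref{thm:switala} and \ref{thm:rh}(a), $\tau_{<r}\Lambda_{W'_v}$ is a one-dimensional skyscraper sheaf at the vertex, placed in degree $3$. Also $\pH^r(\Lambda_{W'_v})$ is a skyscraper sheaf.

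Take the external product with the constant sheaf on the complete intersection $\prod_{v'\ne v}W_{v'}\simeq Z_v$, and push forward by $\nu_v$. External products are t-exact \cite[4.2.8]{bbd}. So we get a morphism $\Lambda_{Z_v}[-3]\to\nu_{v*}\Lambda_{P_v}$ whose cone is an extension of a sheaf in degree $r\ge N$ and an object of $\pD^{\ge m-1}$.

The source of this morphism lies in $\pD^{\le m-2N+2}$, whereas $\Lambda_{F_e}\in\pD^{\ge m-2}$. Since $N\ge3$, there is no nonzero morphism from the former to the latter. By \eqref{eq:tree}, the sum of our morphisms lifts to $\Lambda_{\cY_0}$. The cone of the lift is an extension of the cones just described and of $\bigoplus_e\Lambda_{F_e}[-1]\in\pD^{\ge m-1}$. This proves (c) for $s=3$.

\textit{Step 4: the Gorenstein property.} Let $s=3$. Every fiber of $S\to B$ is a tree of smooth rational curves, and each $L_v$ has non-negative degree on every component. Hence $H^1(S,\bigotimes L_v^{q_v})=0$ for all $q_v\ge0$, which gives $R\pi_*\cO_M=\cO_\cY$. By adjunction, $\omega_M$ is the pullback of $\omega_S\otimes\bigotimes_vL_v^{2N-\delta_v}$. The degree of this bundle on $C_v$ is
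\[
(\val(v)-2)+(2N-\delta_v)=0.
\]
It is therefore pulled back from $B$, and is trivial after $B$ is shrunk. Grothendieck duality now identifies the dualizing complex of $\cY$ with $R\pi_*\omega_M[m]\simeq\cO_\cY[m]$. This proves (d).
\end{proof}

We now prove the two claims. Let $\lambda$ be $s$-admissible, and take $X_1,\dots,X_g$ as in Lemma \ref{lem:decompose}, with $g\ge2$. Choose $N>d+1$ so large that every $X_a$ embeds in $\bA^N$, and apply Proposition \ref{prop:model}. By part (b) we may regard $X_a$ as a closed subset of $Z_a$. The union $X=\bigcup X_a$ then satisfies $X\cap Z_a=X_a$ and $\dim X\le d-2$.

Embed $\cY$ in an affine space. The polynomials of large bounded degree that vanish on a given closed subset define an immersion of its complement. So, in any characteristic, a general such polynomial cuts transversally any finite list of smooth subvarieties of that complement. Let $Y'\subset\cY$ be cut out by $m-d-1$ general polynomials vanishing on $X$, and put
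\[
\Sigma=X\cup(Y'\cap\Sing\cY).
\]
Part (a) of the proposition gives
\[
Y'\cap Z_a=X_a,\qquad \Sigma\subset\cY_0,\qquad \dim\Sigma\le d-2,
\]
and $Y'\setminus\Sigma$ is smooth of pure dimension $d+1$. Finally, let $h$ be a general polynomial vanishing on $\Sigma$, and put $Y=Y'\cap V(h)$. All components of $Y$ have dimension at least $d$, and $Y\setminus\Sigma$ is smooth of dimension $d$. Thus $Y$ has pure dimension $d$ and is regular in codimension one.

Consider the morphisms
\[
\bigoplus_a\Lambda_{X_a}[-s]\longrightarrow\Lambda_{Y'\cap V(t)}\longleftarrow\Lambda_{Y'}\longrightarrow\Lambda_Y.
\]
The first is the restriction to $Y'$ of the morphism in part (c). By Theorem \ref{thm:rh}(d), restriction to $Y'$ takes $\pD^{\ge m-1}$ into $\pD^{\ge d}$. By Theorem \ref{thm:rh}(b), sheaves in degrees at least $N$ lie in $\pD^{\ge d}$. So the first morphism is a $d$-equivalence. Both $t$ and $h$ vanish on $\Sigma$, so by \eqref{eq:shriek} the other two morphisms have kernels in $\pD^{\ge d+1}$. They are surjective, and hence are $d$-equivalences too. We conclude that
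\begin{equation}\label{eq:final}
\tau_{<d}\Lambda_Y\simeq\tau_{<d}\Bigl(\bigoplus_a\Lambda_{X_a}[-s]\Bigr).
\end{equation}
By Lemma \ref{lem:T}, $\lambda(\cO_{Y,o})=\lambda$.

If $s=3$, then $Y$ is a complete intersection in the Gorenstein variety $\cY$. It is therefore Gorenstein, and it is normal by Serre's criterion. This proves Claim \eqref{claim:6}.

If $s=2$, the scheme $Y$ need not be normal, but we show that its normalization $\nu:\widetilde Y\to Y$ is bijective. The sheaf $Q=\nu_*\Lambda_{\widetilde Y}/\Lambda_Y$ is supported in $\Sigma$. Suppose it is nonzero, and let $u\le d-2$ be the dimension of its support. In the exact sequence
\[
\nu_*\pH^u(\Lambda_{\widetilde Y})\longrightarrow\pH^u(Q)\longrightarrow\pH^{u+1}(\Lambda_Y),
\]
the middle term has support of dimension $u$, because $Q$ is generically a local system on its support. The left term has support of dimension less than $u$, by Lemma \ref{lem:support} and Theorem \ref{thm:rh}(a). Since $u+1<d$, the right term is $\bigoplus_a\pH^{u-1}(\Lambda_{X_a})$ by \eqref{eq:final}, so its support also has dimension less than $u$. This is a contradiction.

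Hence $\nu_*\Lambda_{\widetilde Y}=\Lambda_Y$. In particular $o$ has a single preimage $\tilde o$. By Theorem \ref{thm:rh}(a) and (c), the normal domain $\cO_{\widetilde Y,\tilde o}$ has the same table as $\cO_{Y,o}$, namely $\lambda$. This proves Claim \eqref{claim:5}.\qed

\begin{thebibliography}{[AAAA99]}

\bibitem[AMY14]{amy} \`Alvarez Montaner, J., K. Yanagawa, Lyubeznik numbers of local rings and linear strands of graded ideals, arXiv:1409.6486.
\bibitem[AMY24]{yassemi} \`Alvarez Montaner, J., S. Yassemi, Lyubeznik tables of $S_r$ and $CM_r$ rings, arXiv:2407.20129.
\bibitem[BB05]{blickle} Blickle, M., R. Bondu, Local cohomology multiplicities in terms of \'etale cohomology, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 2239-2256.
\bibitem[BBD82]{bbd} Beilinson, A., J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque \textbf{100} (1982).
\bibitem[BBL+23]{bblsz} Bhatt, B., M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, Applications of perverse sheaves in commutative algebra, arXiv:2308.03155.
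\bibitem[BVT13]{bvt} Biermann, J., A. Van Tuyl, Balanced vertex decomposable simplicial complexes and their $h$-vectors, Electron. J. Combin. \textbf{20} (3) (2013).
\bibitem[DT16]{dt} Dao, H., S. Takagi, On the relationship between depth and cohomological dimension, Compos. Math. \textbf{152} (2016), 876-888.
\bibitem[EK04]{ek} Emerton, M., M. Kisin, The Riemann-Hilbert correspondence for unit $F$-crystals, Ast\'erisque \textbf{293} (2004).
\bibitem[Gab04]{gabber} Gabber, O., Notes on some t-structures, pp. 711-734, in: Geometric aspects of Dwork theory, de Gruyter, Berlin, 2004.
\bibitem[GLS98]{garcia} Garc\'ia L\'opez, R., C. Sabbah, Topological computation of local cohomology multiplicities, Collect. Math. \textbf{49} (1998), 317-324.
\bibitem[Ha68]{hartshorne} Hartshorne, R., Cohomological dimension of algebraic varieties, Ann. of Math. \textbf{88} (1968), 403-450.
\bibitem[HS93]{huneke} Huneke, C., R. Sharp, Bass numbers of local cohomology modules, Trans. Amer. Math. Soc. \textbf{339} (1993), 765-779.
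\bibitem[Kaw02]{kawasaki} Kawasaki, K.-I., On the highest Lyubeznik number, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 409-417.
\bibitem[KK14]{kk} Kapovich, M., J. Koll\'ar, Fundamental groups of links of isolated singularities, J. Amer. Math. Soc. \textbf{27} (2014), 929-952.
\bibitem[Lyu93]{dmodules} Lyubeznik, G., Finiteness properties of local cohomology modules, Invent. Math. \textbf{113} (1993), 41-55.
\bibitem[Lyu97]{fmodules} Lyubeznik, G., $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$, J. Reine Angew. Math. \textbf{491} (1997), 65-130.
\bibitem[NSW19]{nsw} N\'u\~nez-Betancourt, L., S. Spiroff, E. Witt, Connectedness and Lyubeznik numbers, Int. Math. Res. Not. (2019), 4233-4259.
\bibitem[NWZ14]{survey} N\'u\~nez-Betancourt, L., E. Witt, W. Zhang, A survey on the Lyubeznik numbers, arXiv:1406.7590.
\bibitem[Og73]{ogus} Ogus, A., Local cohomological dimension of algebraic varieties, Ann. of Math. \textbf{98} (1973), 327-365.
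\bibitem[PS73]{ps} Peskine, C., L. Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. IHES \textbf{42} (1973), 47-119.
\bibitem[RSW21]{rsw} Reichelt, T., M. Saito, U. Walther, Dependence of Lyubeznik numbers of cones of projective schemes on projective embeddings, Selecta Math. \textbf{27} (2021); arXiv:1803.07448.
\bibitem[RWZ21]{rwz} Reichelt, T., U. Walther, W. Zhang, On Lyubeznik type invariants, arXiv:2106.04457.
\bibitem[Swi14]{switala} Switala, N., Lyubeznik numbers for nonsingular projective varieties, arXiv:1403.5776.
\bibitem[Var13]{varbaro} Varbaro, M., Cohomological and projective dimensions, Compos. Math. \textbf{149} (2013), 1203-1210.
\bibitem[Vil90]{villarreal} Villarreal, R., Cohen-Macaulay graphs, Manuscripta Math. \textbf{66} (1990), 277-293.
\bibitem[Wal01]{walther} Walther, U., On the Lyubeznik numbers of a local ring, Proc. Amer. Math. Soc. \textbf{129} (2001), 1631-1634.
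\bibitem[Wan19]{wang} Wang, B., Lyubeznik numbers of irreducible projective varieties depend on the embedding, arXiv:1904.00449.
\bibitem[Win74]{winters} Winters, G., On the existence of certain families of curves, Amer. J. Math. \textbf{96} (1974), 215-228.
\bibitem[Zha07]{zhang} Zhang, W., On the highest Lyubeznik number of a local ring, Compos. Math. \textbf{143} (2007), 82-88.
\bibitem[Zha11]{zhang2} Zhang, W., Lyubeznik numbers of projective schemes, Adv. Math. \textbf{228} (2011), 575-616.

\end{thebibliography}
\end{document}
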